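\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\con}{\mathfrak c}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Ba}{{\rm Ba}}
\newcommand{\RO}{{\rm RO}}
\newcommand{\ult}{{\rm ULT}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\alg}{\mathfrak A}
\newcommand{\algb}{\mathfrak B}
\newcommand{\algc}{\mathfrak C}
\newcommand{\bu}{\mathbf u}
\newcommand{\cU}{\mathcal U}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bv}[1]{[\![#1]\!]}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
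\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[Injective spaces with weak$^*$ separable dual]{Injective Banach spaces with weak$^*$ separable dual which are not isomorphic to $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC an extremally disconnected compact space $K$ such that $C(K)^*$ is $w^*$-separable although $C(K)$ does not embed into $\ell_\infty$. Thus $\ell_\infty$ is not the only infinite-dimensional injective Banach space with $w^*$-separable dual. In fact there are $2^{\con}$ such spaces, none of which embeds into another. Their supremum norms are weak Baire measurable, which answers a question of Avil\'es, Plebanek and Rodr\'iguez.
\end{abstract}

\maketitle

\section{Introduction}

The Banach space $C(K)$ of continuous real functions on a compact Hausdorff space $K$ can be governed by countably many functionals in several ways. Let $\Ba(X,w)$ denote the Baire $\sigma$-algebra of the weak topology of a Banach space $X$; by Edgar~\cite{Edgar}, it is generated by~$X^*$. We are concerned with four conditions:
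\begin{itemize}
\item[(a)] $K$ has a countable dense subset;
\item[(b)] the dual ball $B_{C(K)^*}$ is $w^*$-separable;
\item[(c)] the supremum norm is $\Ba(C(K),w)$-measurable;
\item[(d)] the dual space $C(K)^*$ is $w^*$-separable.
\end{itemize}
They are related by
\begin{center}
(a) $\Longrightarrow$ (b) $\Longrightarrow$ (c) $\Longrightarrow$ (d).
\end{center}
Condition (b) says that $C(K)$ embeds isometrically into $\ell_\infty$. M\"agerl and Namioka~\cite{MN} expressed it as a chain condition on~$K$, and Talagrand~\cite{Tal} proved that it already follows from an isomorphic embedding. Condition (d) only asks for a one-to-one operator from $C(K)$ into~$\ell_\infty$. A space with (d) and without (b) was found by Talagrand~\cite{Tal} under CH, and by Avil\'es, Plebanek and Rodr\'iguez~\cite{APR} in ZFC.

For injective Banach spaces the classical results point in the opposite direction. Recall that $X$ is injective if it is complemented in every Banach space containing it. The spaces for which the projections can always be taken of norm one are exactly the $C(K)$ with $K$ extremally disconnected (see \cite[Section~4.3]{AK}). By Lindenstrauss~\cite{Lin}, an infinite-dimensional injective subspace of $\ell_\infty$ is isomorphic to~$\ell_\infty$. By Rosenthal~\cite{Ros}, the $w^*$-separability of the dual is enough for the same conclusion in two main cases: the spaces $L^\infty(\mu)$, and the injective biduals (for the latter see also~\cite{Hay}). One is led to ask whether $\ell_\infty$ is the only infinite-dimensional injective space whose points are separated by a sequence of functionals. We know of no earlier counterexample, even under additional axioms. Passing to the absolute of the compact space of~\cite{APR} does not give one, because this destroys~(d) (Remark~\ref{rem:absolute}).

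We show that the answer is negative. To each set $S\sub\con$ we associate, in ZFC, an extremally disconnected compact space $K_S$ in such a way that:
\begin{itemize}
\item $C(K_S)^*$ is $w^*$-separable (Theorem~\ref{thm:total});
\item $C(K_\emptyset)$ is isomorphic to $\ell_\infty$, and $C(K_S)$ embeds isomorphically into $C(K_{S'})$ if and only if $S\sub S'$ (Theorem~\ref{thm:order});
\item the supremum norm of $C(K_S)$ is $\Ba(C(K_S),w)$-measurable (Theorem~\ref{thm:norm}).
\end{itemize}
So the injective spaces with $w^*$-separable dual fall into $2^\con$ isomorphism classes, the largest number that their cardinality permits.

The spaces $K_S$ are defined in Section~\ref{sec:examples}, from tests for a one-sided law of large numbers. Such constructions with finite conditions go back to Bell~\cite{Bell} (see also~\cite{DP}), and our measures $\lambda_H$ are modelled on the measures $\mu_T$ of~\cite{APR}. The main point is to find countably many measures which separate the functions added by completing the Boolean algebra. We take them from a minimal dynamical system of measures on~$K_S$. Its invariance makes this system total, and its minimality makes it separable, by a theorem of Bandlow~\cite{Ban}. The spaces are compared in Section~\ref{sec:embeddings}. There we use the familiar device of telling partial orders apart by their scales of growth (cf.~\cite{GS}).

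Section~\ref{sec:norm} deals with condition~(c). For general norms it lies strictly between the analogues of (b) and~(d), see~\cite{Rod08}. Problem~(A) of~\cite{APR}, repeated as \cite[Problem~2.3]{Rod16}, asks whether for supremum norms it is equivalent to (b) or to~(d). By the results above, (c) does not imply~(b), even for extremally disconnected~$K$; the implication from (d) to (c) is not discussed here. The same method applies to the compact space of~\cite{APR}. It shows in ZFC that the supremum norm and the map $f\mapsto f^2$ are weak Baire measurable on that $C(K)$, as asked in Problems (A) and~(C) of that paper (Theorem~\ref{thm:APR}). We also give a negative answer to Problem~(B) there (Proposition~\ref{prop:B}).

\subsection*{Terminology}

We write $\N=\{1,2,\dots\}$ and $\con=2^{\aleph_0}$. Banach spaces are real. The set $P(K)\sub C(K)^*$ of Radon probabilities on $K$ carries the $w^*$-topology.

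For a Boolean algebra $\alg$ with Stone space $\ult(\alg)$, the clopen set corresponding to $a\in\alg$ is~$\widehat a$, and we abbreviate $\nu(\widehat a)$ to~$\nu(a)$. The space $\ult(\alg)$ is extremally disconnected exactly when $\alg$ is complete. Sikorski's theorem says that a homomorphism from a subalgebra of $\alg$ into a complete algebra extends to~$\alg$. See~\cite{Kop} for these facts.

The algebra of regular open subsets of a compact space $L$ is $\RO(L)$, and $M=\ult(\RO(L))$ is the \emph{absolute} of~$L$. The canonical surjection $M\to L$ allows us to regard $C(L)$ as a subspace of~$C(M)$. A homeomorphism of $L$ acts on $\RO(L)$, so it lifts to a homeomorphism of~$M$, for which we keep the same name. If $L$ is separable then so is~$M$, and conversely.

\section{The examples}\label{sec:examples}

Let $G$ be the family of all finite subsets of $\omega_1$. It is a group under the symmetric difference~$\sd$. For $s\sub F\in G$ and $u\in G$ put
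$$
[s,F]:=\{x\in G: x\cap F=s\},\qquad [u]:=\{x\in G: u\sub x\}.
$$
Fix a family $\{A_t:t\in\con\}$ of infinite subsets of $\N$ with pairwise finite intersections.

\begin{defi}
A \emph{test} $\bu$ consists of a number $d\in\N$, a set $A\sub\N$, and pairwise disjoint $d$-element sets
$$
u_{k,i}\sub\omega_1\qquad (k\in A,\ 1\le i\le k!).
$$
We call $d$ the \emph{width} of $\bu$, the elements of $A$ its \emph{levels}, and the sets $u_{k,i}$ its \emph{cells of level}~$k$. A set $x\in G$ \emph{passes level} $k$ if it includes at most $2^{1-d}k!$ cells of level~$k$. Let $V(\bu)$ be the set of all $x\in G$ which pass every level of~$\bu$. For $S\sub\con$, we say that $\bu$ is an \emph{$S$-test} if $A\sub A_t$ for some $t\in S$.
\end{defi}

Let $\alg_S$ be the algebra of subsets of $G$ generated by all sets $[s,F]$ and all sets $V(\bu)$, where $\bu$ is an $S$-test. Let $\overline{\alg}_S$ be its completion, and put
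$$
K_S:=\ult(\overline{\alg}_S).
$$
This space is extremally disconnected, so $C(K_S)$ is injective. Our first goal is the following.

\begin{theo}\label{thm:total}
For every $S\sub\con$, some sequence in $P(K_S)$ separates the points of $C(K_S)$. Hence $C(K_S)^*$ is $w^*$-separable.
\end{theo}

In this section $S$ is fixed and $K:=K_S$. We begin with a convenient dense subset of~$\alg_S$. An \emph{$S$-condition} is a triple $q=(s_q,F_q,\cU_q)$, where $s_q\sub F_q\in G$ and $\cU_q$ is a finite set of $S$-tests such that $s_q\in V(\bu)$ for all $\bu\in\cU_q$. We put
$$
W(q):=[s_q,F_q]\cap\bigcap_{\bu\in\cU_q}V(\bu).
$$
This set is nonempty, since it contains $s_q$. For $k\in\N$, let $B_k(q)$ be the union of $F_q$ and of all cells of level less than $k$ of the tests in~$\cU_q$. It is a finite set.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(i)] Every nonempty $a\in\alg_S$ includes $W(q)$ for some $S$-condition~$q$.
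\item[(ii)] $\alg_S$ is invariant under the translations $x\mapsto H\sd x$, $H\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Pick $s\in a$. Some finite intersection of generators and complements of generators contains $s$ and is included in~$a$. If $s\notin V(\bu)$, then $s$ fails a level of~$\bu$, so $[s,F]\cap V(\bu)=\emptyset$ for every $F\supseteq s$. Therefore all factors of the intersection, other than those of the form $V(\bu)$, can be replaced by a single set $[s,F]$ with $F$ large.

(ii) Fix $H\in G$ and an $S$-test $\bu$. Only finitely many levels of $\bu$ have a cell meeting~$H$. Deleting them gives an $S$-test $\bu'$ such that $V(\bu')$ is invariant under translation by~$H$. Now $V(\bu)$ is the intersection of $V(\bu')$ with a set determined by finitely many coordinates, so its translate belongs to~$\alg_S$. Translates of the sets $[s,F]$ have the same form.
\end{proof}

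The next lemma is where the law of large numbers enters. It is essential that $s$ and $F$ do not depend on~$H$.

\begin{lem}\label{lem:lln}
Let $a\in\alg_S$ be nonempty and let $\eps>0$. There are $s\sub F\in G$ such that
$$
2^{-|H|}\,\bigl|\{x\sub H:\ (x\sm F)\cup s\in a\}\bigr|\ge 1-\eps\qquad\text{for every }H\in G.
$$
\end{lem}
\begin{proof}
Let $x$ be a uniformly distributed random subset of $H$, and let $k$ be a level of a test of width~$d$. The number of cells of level $k$ included in $x$ is binomial, with at most $k!$ trials and success probability~$2^{-d}$. Its mean and its variance are at most $2^{-d}k!$. By Chebyshev's inequality, $x$ fails level $k$ with probability at most $2^d/k!$.

Choose $q$ with $W(q)\sub a$. Take $m$ so large that the cells of level at least $m$ of the tests in $\cU_q$ miss $s_q$, and that the sum of the bounds $2^d/k!$ over these tests and levels is less than~$\eps$. Put $s:=s_q$ and $F:=B_m(q)$.

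With probability at least $1-\eps$, the set $x$ passes all levels $k\ge m$ of all tests in~$\cU_q$. In that case so does $x':=(x\sm F)\cup s$, because a cell of such a level which is included in $x'$ is included in~$x$. Since $x'\cap F=s$, the set $x'$ also passes the lower levels and belongs to $[s_q,F_q]$. Thus $x'\in W(q)\sub a$.
\end{proof}

The translations extend uniquely to automorphisms of $\overline{\alg}_S$, so $G$ acts on $K$ by homeomorphisms $z\mapsto H\cdot z$. For $f\in C(K)$ let
$$
N(f):=\{\xi<\omega_1:\ f(\{\xi\}\cdot z)\ne f(z)\text{ for some }z\in K\}.
$$

\begin{lem}\label{lem:ccc}
We have $|C(K)|=\con$, and $N(f)$ is countable for every $f\in C(K)$.
\end{lem}
\begin{proof}
For each nonempty $a\in\alg_S$, let $F_a$ be given by Lemma~\ref{lem:lln} with $\eps=1/2$. If $H\supseteq F_a$, then the proportion of subsets of $H$ which belong to $a$ is at least $2^{-|F_a|-1}$. So a disjoint family has at most $2^{n+1}$ members $a$ with $|F_a|=n$, and $\alg_S$ is ccc.

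Consequently every element of $\overline{\alg}_S$ is the supremum of countably many elements of~$\alg_S$. Now $|\alg_S|\le\con$, and each element of $\alg_S$ is fixed by all but countably many of the translations by singletons. Both properties therefore pass to $\overline{\alg}_S$. They pass to $C(K)$ by uniform approximation.
\end{proof}

Choose $z_\emptyset\in K$ containing every $a\in\alg_S$ with $\emptyset\in a$, and put $z_x:=x\cdot z_\emptyset$ for $x\in G$. For $a\in\alg_S$ we have $z_x\in\widehat a$ if and only if $x\in a$. Define
$$
\lambda_H:=2^{-|H|}\sum_{x\sub H}\delta_{z_x}\quad(H\in G),\qquad
Y:=\overline{\{\lambda_H:H\in G\}}\sub P(K).
$$
For $s\sub F\in G$, define a continuous map $\pi_{s,F}:K\to K$ by
$$
\pi_{s,F}(z):=(s\sd s')\cdot z\qquad\text{if } z\in\widehat{[s',F]},\ s'\sub F.
$$
It sends $z_x$ to $z_{(x\sm F)\cup s}$. Let $R_{s,F}f:=f\circ\pi_{s,F}$ for $f\in C(K)$, and write $R^0_\xi:=R_{\emptyset,\{\xi\}}$ and $R^1_\xi:=R_{\{\xi\},\{\xi\}}$. These operators have norm one. Those with different indices $\xi$ commute, and
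\begin{equation}\label{eq:product}
R_{s,F}=\prod_{\xi\in F}R_\xi^{1_s(\xi)}.
\end{equation}
Finally, let $y_\xi(\nu):=2\nu([\{\xi\}])$ for $\nu\in Y$. This is a continuous function on~$Y$. Since $y_\xi(\lambda_H)=1_H(\xi)$, it takes only the values $0$ and~$1$.

\begin{lem}\label{lem:action}
There are commuting homeomorphisms $\tau_\xi$ of $Y$ $(\xi<\omega_1)$, each equal to its own inverse, such that $\tau_\xi\lambda_H=\lambda_{H\sd\{\xi\}}$. For $\nu\in Y$ and $i\in\{0,1\}$ we have
\begin{equation}\label{eq:extrapolate}
\nu\circ R^i_\xi=\nu+\bigl(2i-y_\xi(\nu)\bigr)\bigl(1-2y_\xi(\nu)\bigr)(\tau_\xi\nu-\nu).
\end{equation}
Moreover, $(\tau_\xi\nu)(f)=\nu(f)$ whenever $\xi\notin N(f)$.
\end{lem}
\begin{proof}
Directly from the definitions,
\begin{equation}\label{eq:lambda}
\lambda_H\circ R^0_\xi=\lambda_{H\sm\{\xi\}},\qquad
\lambda_H\circ\tfrac12(R^0_\xi+R^1_\xi)=\lambda_{H\cup\{\xi\}}.
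\end{equation}
Define a continuous map $\tau_\xi:Y\to P(K)$ by
$$
\tau_\xi\nu:=\begin{cases}\nu\circ R^0_\xi&\text{if }y_\xi(\nu)=1,\\
\nu\circ\frac12(R^0_\xi+R^1_\xi)&\text{if }y_\xi(\nu)=0.\end{cases}
$$
By \eqref{eq:lambda}, $\tau_\xi\lambda_H=\lambda_{H\sd\{\xi\}}$, and \eqref{eq:extrapolate} holds for $\nu=\lambda_H$. The measures $\lambda_H$ are dense in~$Y$. Hence the $\tau_\xi$ are commuting involutions of $Y$, and \eqref{eq:extrapolate} holds on all of~$Y$. If $\xi\notin N(f)$, then $R^0_\xi f=R^1_\xi f=f$, which gives the last assertion.
\end{proof}

By Zorn's lemma we can fix a set $L\sub Y$ which is \emph{minimal} among the nonempty closed subsets of $Y$ invariant under every~$\tau_\xi$. Consider the operators $E:C(K)\to C(L)$ and $Q^i_\xi:C(L)\to C(L)$ given by
\begin{equation}\label{eq:Q}
(Ef)(\nu):=\nu(f),\qquad Q^i_\xi h:=h+(2i-y_\xi)(1-2y_\xi)(h\circ\tau_\xi-h).
\end{equation}
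In this notation \eqref{eq:extrapolate} becomes
\begin{equation}\label{eq:intertwine}
ER^i_\xi=Q^i_\xi E.
\end{equation}

\begin{lem}\label{lem:formula}
For every $f\in C(K)$ we have
$$
\|f\|=\sup\{\|ER_{s,F}f\|:\ s\sub F\in G\}.
$$
In particular, $E$ is one-to-one.
\end{lem}
\begin{proof}
The inequality $\ge$ is clear. For the other one we may assume that $\|f\|=\max f=1$. Given $0<\eps<1$, choose a nonempty $a\in\alg_S$ with $f\ge1-\eps$ on~$\widehat a$, and take $s$ and $F$ from Lemma~\ref{lem:lln}. The clopen set $\pi_{s,F}^{-1}(\widehat a)$ has measure at least $1-\eps$ for every~$\lambda_H$, and so for every $\nu\in Y$. Hence $\nu(R_{s,F}f)\ge(1-\eps)^2-\eps$ for all $\nu\in L$. This proves the formula.

If $Ef=0$, then $ER_{s,F}f=0$ for all $s$ and $F$, by \eqref{eq:product} and \eqref{eq:intertwine}. So $f=0$.
\end{proof}

It remains to see that $L$ is separable. A topological group is called \emph{$\omega$-bounded} if it is covered by countably many translates of each neighbourhood of the identity. The following theorem of Bandlow~\cite{Ban} extends a result of Balcar and B\l aszczyk~\cite{BB} on countable groups. Other proofs are in~\cite{Ges,Tur}.

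\begin{fact}\label{fact:Bandlow}
Suppose that an $\omega$-bounded group acts continuously on an infinite compact space~$L$, and that every orbit is dense. Then $\RO(L)$ is isomorphic to $\RO(2^\Lambda)$ for some set~$\Lambda$.
\end{fact}

\begin{lem}\label{lem:cohen}
$\RO(L)$ is isomorphic to $\RO(2^\Lambda)$ for some infinite set $\Lambda$ with $|\Lambda|\le\con$. Each element of $\RO(L)$ is fixed by all but countably many~$\tau_\xi$.
\end{lem}
\begin{proof}
Let $H\in G$ act on $L$ by the composition $\tau_H$ of the maps $\tau_\xi$, $\xi\in H$. All orbits are dense, by minimality. They are infinite, since $\tau_H$ changes the value of $y_\xi$ exactly when $\xi\in H$.

Give $G$ the group topology in which the subgroups $\{H\in G:H\cap B=\emptyset\}$, for countable $B\sub\omega_1$, form a base at the identity. They have countable index, so $G$ is $\omega$-bounded. By Lemma~\ref{lem:action},
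$$
(\tau_H\nu)(f)=(\tau_{H\cap N(f)}\nu)(f)\qquad(f\in C(K)),
$$
and $H\mapsto H\cap N(f)$ is locally constant by Lemma~\ref{lem:ccc}. So the action is jointly continuous, and Fact~\ref{fact:Bandlow} applies. In particular, $L$ is ccc.

The sets $\{\nu\in L:\nu(f_j)>0\text{ for }j=1,\dots,n\}$, with $f_j\in C(K)$, form a base of~$L$ of cardinality at most~$\con$. Each of them is invariant under all but countably many~$\tau_\xi$. By the ccc, every regular open set is the interior of the closure of a countable union of these sets. This proves the second assertion, and also that $|\Lambda|\le|\RO(L)|\le\con$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:total}]
The cube $2^\Lambda$ is separable because $|\Lambda|\le\con$. It has the same absolute as~$L$, so $L$ has a dense sequence $(\nu_n)$. If $\nu_n(f)=0$ for all~$n$, then $Ef=0$, and $f=0$ by Lemma~\ref{lem:formula}.
\end{proof}

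\section{Isomorphic embeddings between the examples}\label{sec:embeddings}

We now show that $C(K_S)$ determines the set $S$.

\begin{theo}\label{thm:order}
The space $C(K_\emptyset)$ is isomorphic to $\ell_\infty$. For $S,S'\sub\con$ the following are equivalent:
\begin{enumerate}
\item[(i)] $S\sub S'$;
\item[(ii)] $C(K_S)$ embeds isometrically into $C(K_{S'})$;
\item[(iii)] $C(K_S)$ embeds isomorphically into $C(K_{S'})$.
\end{enumerate}
\end{theo}

The proof rests on two combinatorial lemmas, for which we fix $S'\sub\con$ and $t\in\con\sm S'$. Say that an $S'$-condition $q$ has \emph{size at most} $r\in\N$ if $|F_q|\le r$, $|\cU_q|\le r$, and every test in $\cU_q$ has width at most $r$ and has no level in $A_t\sm\{1,\dots,r\}$. Since $t\notin S'$, every $S'$-condition has size at most $r$ for some~$r$. In that case
\begin{equation}\label{eq:Bk}
|B_k(q)|\le r+r^2\sum_{l=1}^{k-1}l!\le 3r^2(k-1)!\qquad(k\in\N).
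\end{equation}

At a large scale $k\in A_t$, the low levels of such conditions involve far fewer than $k!$ coordinates, while the high levels are too large to be violated by $k!$ conditions. The first lemma records the latter fact.

\begin{lem}\label{lem:compatible}
Let $k\in A_t$ with $k\ge r2^r$. Let $\mathcal Q$ be a set of at most $k!+1$ $S'$-conditions of size at most~$r$, and put $x:=\bigcup_{q\in\mathcal Q}s_q$. If $x\cap B_k(q)=s_q$ for every $q\in\mathcal Q$, then $x\in\bigcap_{q\in\mathcal Q}W(q)$.
\end{lem}
\begin{proof}
Fix $q\in\mathcal Q$. By the hypothesis, $x$ belongs to $[s_q,F_q]$ and passes all levels below $k$ of the tests in~$\cU_q$. None of these tests has $k$ as a level. If $l>k$ is a level of one of them, of width $d\le r$, then the number of its cells included in $x$ is at most
$$
|x|\le 2r\,k!\le 2^{1-r}(k+1)!\le2^{1-d}\,l!.
$$
So $x$ passes level $l$ as well.
\end{proof}

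\begin{lem}\label{lem:reflection}
Let $d\in\N$, and let $\cR$ be a set of pairs $(q,u)$, where $q$ is an $S'$-condition and $u$ is a $d$-element subset of~$\omega_1$. Then there are a countable set $\Gamma\sub\omega_1$ and a $\{t\}$-test $\bu=(u_{k,i})$ of width $d$ with the following property. Whenever $(q,u)\in\cR$ and $u\cap\Gamma=\emptyset$, there exist a level $k$ of~$\bu$, a set $J\sub\{1,\dots,k!\}$ with $|J|\ge k!/2$, and conditions $q_i$ $(i\in J)$ such that
$$
(q_i,u_{k,i})\in\cR\ \text{ for all }i\in J\qquad\text{and}\qquad W(q)\cap\bigcap_{i\in J}W(q_i)\ne\emptyset.
$$
\end{lem}
\begin{proof}
{\sc Step 1.} For $v\in G$ and $r\in\N$, let $\cR(v,r)$ consist of the pairs $(q,u)\in\cR$ such that $v\sub s_q$ and $q$ has size at most~$r$. Call $(s_q\sm v)\cup u$ the \emph{petal} of such a pair; it is nonempty. Choose $\cM(v,r)\sub\cR(v,r)$ with pairwise disjoint petals, so that $\cM(v,r)$ is either countably infinite, or finite and maximal.

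By closing off in $\omega$ steps we obtain a countable set $\Gamma\sub\omega_1$ such that
$$
u\cup\bigcup_{k\in\N}B_k(q)\sub\Gamma
$$
whenever $v\sub\Gamma$ is finite, $r\in\N$ and $(q,u)\in\cM(v,r)$.

\smallskip
{\sc Step 2.} There are countably many pairs $(v,r)$ such that $v\sub\Gamma$ and $\cM(v,r)$ is infinite. Assign to them pairwise disjoint infinite sets $A(v,r)\sub A_t$. The union of these sets will be the set of levels of~$\bu$.

We treat the levels in increasing order. For $k\in A(v,r)$ we choose distinct members $(q_{k,i},u_{k,i})$, $1\le i\le k!$, of $\cM(v,r)$ so that the sets $u_{k,i}$ miss all cells of lower level and
\begin{equation}\label{eq:free}
(s_{q_{k,i}}\sm v)\cap B_k(q_{k,j})=\emptyset\qquad\text{for }i\ne j.
\end{equation}
To see that this is possible, note that all but finitely many members of $\cM(v,r)$ meet the first requirement. Take $n$ of them, and let $b:=3r^2(k-1)!$. By \eqref{eq:Bk} and the disjointness of the petals, at most $nb$ ordered pairs violate~\eqref{eq:free}. A random subset with $k!$ elements therefore contains a violating pair with probability at most $b(k!)^2/(n-1)$, which is less than $1$ for large~$n$. The cells $u_{k,i}$ so chosen form a $\{t\}$-test~$\bu$.

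\smallskip
{\sc Step 3.} Let $(q,u)\in\cR$ with $u\cap\Gamma=\emptyset$. Put $v:=s_q\cap\Gamma$, and take $r$ such that $q$ has size at most~$r$. Then $(q,u)\in\cR(v,r)$, and its petal misses~$\Gamma$. The petals of the members of $\cM(v,r)$ lie in~$\Gamma$. So $\cM(v,r)$ is not maximal, and hence it is infinite.

Pick $k\in A(v,r)$ with $k\ge\max\{r2^r,6r^2\}$. Write $q_i:=q_{k,i}$ and
$$
J:=\{i\le k!:\ (s_{q_i}\sm v)\cap B_k(q)=\emptyset\}.
$$
By \eqref{eq:Bk}, $|J|\ge k!-3r^2(k-1)!\ge k!/2$. Let $x:=s_q\cup\bigcup_{i\in J}s_{q_i}$. The definition of $J$ gives $x\cap B_k(q)=s_q$. For $j\in J$, the set $s_q\sm v$ misses $B_k(q_j)\sub\Gamma$, so \eqref{eq:free} gives $x\cap B_k(q_j)=s_{q_j}$. By Lemma~\ref{lem:compatible}, $x$ belongs to $W(q)$ and to every $W(q_j)$ with $j\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
As $G$ is dense in $2^{\omega_1}$, the space $K_\emptyset$ is the absolute of $2^{\omega_1}$, and so it is separable. Thus $C(K_\emptyset)$ is isometric to an infinite-dimensional complemented subspace of~$\ell_\infty$. It is isomorphic to $\ell_\infty$ by~\cite{Lin}.

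If $S\sub S'$, then the inclusion $\alg_S\sub\overline{\alg}_{S'}$ extends to a homomorphism on $\overline{\alg}_S$, by Sikorski's theorem. The extension is one-to-one because $\alg_S$ is dense in~$\overline{\alg}_S$. Hence (i) implies~(ii), and (ii) trivially implies~(iii).

Suppose that (iii) holds and that there is $t\in S\sm S'$. Fix an operator $T:C(K_S)\to C(K_{S'})$ and $\delta>0$ such that $\|T\|\le1$ and $\|Tf\|>2\delta$ whenever $\|f\|=1$. For $z\in K_{S'}$, let $m_z$ be the variation of the measure $f\mapsto(Tf)(z)$. It is a positive measure on $K_S$ of mass at most~$1$. We shall find $z$ for which this bound fails. Choose $d\in\N$ with $2^{2-d}\le\delta$.

\smallskip
{\sc Step 1.} We define a decreasing sequence $(a_j)$ in $\alg_S$, starting from $a_0:=G$. Given~$a_j$, let $\cR_j$ be the set of all pairs $(q,u)$, with $q$ an $S'$-condition and $|u|=d$, such that
$$
m_z(a_j\cap[u])\ge2\delta\qquad\text{for all }z\in\widehat{W(q)}\sub K_{S'}.
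$$
Let $\Gamma_j$ and $\bu_j$ be given by Lemma~\ref{lem:reflection} for~$\cR_j$. Put $a_{j+1}:=a_j\cap V(\bu_j)$. This set belongs to $\alg_S$ because $t\in S$.

\smallskip
{\sc Step 2.} We claim that if $(q,u)\in\cR_j$ and $u\cap\Gamma_j=\emptyset$, then there is an $S'$-condition $q'$ such that $W(q')\sub W(q)$ and
\begin{equation}\label{eq:gain}
m_z(a_j\sm a_{j+1})\ge\delta\qquad\text{for all }z\in\widehat{W(q')}.
\end{equation}
Take $k$, $J$ and the conditions $q_i$ from Lemma~\ref{lem:reflection}, and let $u_{k,i}$ denote the cells of~$\bu_j$. By Lemma~\ref{lem:basic}(i) there is $q'$ with $W(q')\sub W(q)\cap\bigcap_{i\in J}W(q_i)$. A member of $V(\bu_j)$ includes at most $2^{1-d}k!\le\delta|J|$ cells of level~$k$. Therefore
$$
\frac1{|J|}\sum_{i\in J}1_{a_j\cap[u_{k,i}]}\le 1_{a_j\sm a_{j+1}}+\delta
$$
on $G$, and the same inequality holds for the corresponding clopen subsets of~$K_S$. If $z\in\widehat{W(q')}$, then the integral of the left-hand side with respect to $m_z$ is at least~$2\delta$, since $(q_i,u_{k,i})\in\cR_j$. This yields~\eqref{eq:gain}.

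\smallskip
{\sc Step 3.} Fix $n>1/\delta$. Choose a $d$-element set $u\sub\omega_1$ which misses $\Gamma_j$ and all cells of $\bu_j$ for every $j<n$. Then $u\in a_n\cap[u]$, so the characteristic function $f\in C(K_S)$ of $\widehat{a_n\cap[u]}$ has norm one. Hence there is an $S'$-condition $q$ such that $|Tf|\ge2\delta$ on~$\widehat{W(q)}$.

It follows that $(q',u)\in\cR_j$ whenever $j<n$ and $W(q')\sub W(q)$. We may thus apply Step~2 successively for $j=0,\dots,n-1$, shrinking the condition each time. In the end we obtain $z\in K_{S'}$ with $m_z(a_j\sm a_{j+1})\ge\delta$ for all $j<n$. These $n$ sets are pairwise disjoint, so $m_z(K_S)\ge n\delta>1$, a contradiction.
\end{proof}

\begin{cor}\label{cor:many}
If $S\ne\emptyset$, then $C(K_S)$ does not embed isomorphically into~$\ell_\infty$; in particular, $B_{C(K_S)^*}$ is not $w^*$-separable. There are $2^\con$ injective Banach spaces with $w^*$-separable dual, none of which embeds isomorphically into another.
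\end{cor}
\begin{proof}
Combine Theorems~\ref{thm:total} and~\ref{thm:order}, using a family of $2^\con$ subsets of $\con$ which are pairwise incomparable under inclusion.
\end{proof}

\begin{remark}
A Banach space with $w^*$-separable dual has at most $\con$ elements. So such spaces have at most $2^\con$ isomorphism types altogether.
\end{remark}

\section{Weak Baire measurability}\label{sec:norm}

Lemma~\ref{lem:formula} computes $\|f\|$ from $Ef$, but by means of uncountably many operators. Only countably many of them matter for a given~$f$, and our task is to list those in a measurable way. The closest earlier work is the study of Baire $\sigma$-algebras on $C(2^\kappa)$ in~\cite{APR2} and the recovery of coordinates of simple functions in \cite[Section~3]{APR}.

\subsection{Measurable enumeration of coordinates}\label{sub:enum}

Let $(X,\Sigma)$ be a measurable space and $Z$ a set. We call a map $\varphi:X\to Z$ \emph{discretely measurable} if $\varphi^{-1}(B)\in\Sigma$ for \emph{every} $B\sub Z$. This property is preserved when $\varphi$ is followed by an arbitrary map, and when countably many such maps are glued along a measurable partition of~$X$. If $|Z|\le\con$ and $\varphi,\psi:X\to Z$ are discretely measurable, then $\{x:\varphi(x)=\psi(x)\}\in\Sigma$, as one sees by embedding $Z$ into~$\R$.

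In this subsection $\Lambda$ is any infinite set with $|\Lambda|\le\con$, and $M$ is the absolute of~$2^\Lambda$. We identify $\algc:=\RO(2^\Lambda)$ with the algebra of clopen subsets of~$M$, and we equip $C(M)$ with $\Ba(C(M),w)$. For a finite partial function $v$ from $\Lambda$ to $\{0,1\}$, let $\langle v\rangle\in\algc$ be the corresponding cylinder. Flipping a coordinate $i\in\Lambda$ is a homeomorphism of $2^\Lambda$, and so of~$M$. For $h\in C(M)$, let $\supp(h)$ be the set of all $i\in\Lambda$ whose flip does not leave $h$ invariant.

Fix an injection $\iota$ of $\Lambda$ into the Cantor set $\Omega:=2^\N$, and use it to regard $\Lambda$ as a subset of~$\Omega$. Let $D$ be the countable set of all continuous functions $g:\Omega\to\{0,1\}$. For each $g\in D$ choose a point $p_g\in M$ lying over $g|_\Lambda\in2^\Lambda$. Every finite partial function $v$ from $\Omega$ to $\{0,1\}$ extends to a member of~$D$. Consequently, for every such~$v$,
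\begin{equation}\label{eq:dense}
\{p_g:\ g\in D,\ g\supseteq v\}\ \text{ is a dense subset of }\ \langle v|_\Lambda\rangle.
\end{equation}

We need the Lusin--Novikov theorem in the following form \cite[18.10 and 18.15]{Kec}.

\begin{fact}\label{fact:LN}
Let $Z_1,Z_2$ be Polish spaces and let $P\sub Z_1\times Z_2$ be a Borel set whose sections $P_\theta$ $(\theta\in Z_1)$ are countable. Then $\{\theta:P_\theta\ne\emptyset\}$ is Borel, and there are Borel maps $r_n$ from this set to $Z_2$ such that $P_\theta=\{r_n(\theta):n\in\N\}$ on it.
\end{fact}

\begin{lem}\label{lem:support}
There are discretely measurable maps $\rho_n:C(M)\to\Lambda$ such that $\supp(h)\sub\{\rho_n(h):n\in\N\}$ for every $h\in C(M)$.
\end{lem}
\begin{proof}
{\sc Step 1.} Let $P$ be the set of all $(\theta,r)\in\R^D\times\Omega$ for which there are rationals $\alpha<\beta$ and finite partial functions $v,v'$ from $\Omega$ to $\{0,1\}$, with the same domain and differing exactly at~$r$, such that
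\begin{equation}\label{eq:P}
\theta_g\le\alpha\ \text{ for all }g\supseteq v,\qquad \theta_g\ge\beta\ \text{ for all }g\supseteq v'.
\end{equation}
List the domain as $r,r_1,\dots,r_n$, and fix $n$, $\alpha$, $\beta$ and the list of values of~$v$. Then \eqref{eq:P} is a closed condition on $(\theta,r,r_1,\dots,r_n)$, and the distinctness of the listed points is an $F_\sigma$ condition. Projection along the compact space $\Omega^n$ preserves $F_\sigma$ sets. So $P$ is an $F_\sigma$ set.

Suppose that a section $P_\theta$ is uncountable. Then uncountably many $r\in P_\theta$ have witnesses $v_r,v_r'$ with the same $\alpha$ and~$\beta$. By the $\Delta$-system lemma we may assume that their domains form a $\Delta$-system, that no $r$ lies in its root, and that all the $v_r$ agree on the root. For two different such points $r$ and~$\tilde r$, the union $v_r\cup v'_{\tilde r}$ is a function. If $g\in D$ extends it, then $\beta\le\theta_g\le\alpha$, which is absurd. So all sections are countable.

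\smallskip
{\sc Step 2.} The map $\Theta:C(M)\to\R^D$, $\Theta(h):=(h(p_g))_{g\in D}$, is measurable. We claim that $P_{\Theta(h)}=\supp(h)$. By \eqref{eq:dense}, condition \eqref{eq:P} for $\theta=\Theta(h)$ says that $h\le\alpha$ on $\langle v|_\Lambda\rangle$ and $h\ge\beta$ on $\langle v'|_\Lambda\rangle$. This forces $r\in\Lambda$, and then $r\in\supp(h)$. Conversely, let $r\in\supp(h)$. By continuity there are rationals $\alpha<\beta$ and a nonempty clopen set such that $h\le\alpha$ on it and $h\ge\beta$ on its image under the flip of~$r$. Any cylinder $\langle v\rangle$ inside it, with $r$ in the domain of~$v$, witnesses that $r\in P_{\Theta(h)}$.

Fix $i_0\in\Lambda$. Take the maps $r_n$ of Fact~\ref{fact:LN}, give them the value $i_0$ where $P_\theta=\emptyset$, and put $\rho_n:=r_n\circ\Theta$. Then $\iota\circ\rho_n$ is measurable for the Borel sets of~$\Omega$. The set $\{\rho_n(h):n\in\N\}$ equals $\supp(h)$ if the latter is nonempty, and $\{i_0\}$ otherwise.

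\smallskip
{\sc Step 3.} Let $B\sub\Lambda$ be arbitrary. Repeat the construction with the same $i_0$ and with the injection $\iota'(i):=1_B(i)^\frown\iota(i)$ in place of~$\iota$. We get maps $\rho'_m:C(M)\to\Lambda$ such that both $1_B\circ\rho'_m$ and $\iota\circ\rho'_m$ are measurable. Moreover, $\{\rho'_m(h):m\in\N\}=\{\rho_n(h):n\in\N\}$ for every~$h$. Hence the set
$$
\rho_n^{-1}(B)=\bigcup_{m\in\N}\bigl\{h:\ \iota(\rho_n(h))=\iota(\rho'_m(h)),\ 1_B(\rho'_m(h))=1\bigr\}
$$
is measurable.
\end{proof}

Next we introduce a class of $C(M)$-valued maps which is stable under the operations in~\eqref{eq:Q}. For $h\in C(M)$ and an open set $U\sub\R$, let $\bv{h\in U}\in\algc$ be the closure of $h^{-1}(U)$.

\begin{defi}
Given $(X,\Sigma)$, let $\cO$ be the class of all maps $a:X\to\algc$ of the form
\begin{equation}\label{eq:O}
a(x)=\bigvee_{n\in\N}\ \bigcap_{j\le m_n}a_{n,j}(x),
\end{equation}
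where $m_n\in\N$, the maps $a_{n,j}:X\to\algc$ are discretely measurable, and the supremum is taken in~$\algc$. A map $\Phi:X\to C(M)$ is \emph{coded} if $x\mapsto\bv{\Phi(x)\in U}$ belongs to $\cO$ for every open $U\sub\R$.
\end{defi}

The class $\cO$ is closed under countable suprema and, by distributivity, under finite intersections.

\begin{lem}\label{lem:coded}
\begin{enumerate}
\item[(i)] Every $\Sigma$-$\Ba(C(M),w)$-measurable map is coded.
\item[(ii)] If $\Phi_1,\dots,\Phi_m$ are coded and $\phi:\R^m\to\R$ is continuous, then the map $x\mapsto\phi\circ(\Phi_1(x),\dots,\Phi_m(x))$ is coded.
\item[(iii)] If $\Phi$ is coded, then $x\mapsto\|\Phi(x)\|$ is $\Sigma$-measurable.
\end{enumerate}
\end{lem}
\begin{proof}
(i) It suffices to treat the identity of $C(M)$. For $m\in\N$ and $e\in\{0,1\}^m$, put
$$
b_e(h):=\bigcap_{j\le m}\langle\rho_j(h)\mapsto e_j\rangle.
$$
For a closed interval $I$ with rational endpoints, let $c_{e,I}(h):=M$ if $h$ maps $b_e(h)$ into~$I$, and $c_{e,I}(h):=\emptyset$ otherwise. By \eqref{eq:dense}, the first case occurs if and only if $h(p_g)\in I$ for every $g\in D$ satisfying $g(\rho_j(h))=e_j$ for all $j\le m$. So $c_{e,I}$ is discretely measurable, and it is enough to check that
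$$
\bv{h\in U}=\bigvee_{e}\ \bigvee_{I\sub U}\ b_e(h)\cap c_{e,I}(h),
$$
where $e$ runs over all finite $0$-$1$ sequences.

Each term on the right is included in the left-hand side. Conversely, any nonempty clopen subset of $\bv{h\in U}$ includes a cylinder $\langle v\rangle$ which $h$ maps into some $I\sub U$. Let $v'$ be the restriction of $v$ to $\supp(h)$. The cylinder $\langle v'\rangle$ is a finite union of images of $\langle v\rangle$ under compositions of flips which preserve~$h$. So $h$ maps it into $I$ as well. Choose $m$ and $e$ so that $b_e(h)\sub\langle v'\rangle$ and $b_e(h)$ meets~$\langle v\rangle$. Then $c_{e,I}(h)=M$, so the right-hand side meets $\langle v\rangle$. This proves the equality.

(ii) Write $\phi^{-1}(U)$ as a countable union of open boxes $U_{n,1}\times\dots\times U_{n,m}$. In an extremally disconnected space, the closure of a finite intersection of open sets is the intersection of their closures. Hence
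$$
\bv{\phi\circ(h_1,\dots,h_m)\in U}=\bigvee_n\bigcap_{j\le m}\bv{h_j\in U_{n,j}}.
$$

(iii) For $\alpha\ge0$, we have $\|h\|>\alpha$ if and only if $\bv{h\in\R\sm[-\alpha,\alpha]}\ne\emptyset$. The points $p_g$ are dense in~$M$. So for $a$ as in \eqref{eq:O},
$$
\{x:a(x)\ne\emptyset\}=\bigcup_{n\in\N}\bigcup_{g\in D}\bigcap_{j\le m_n}\{x:p_g\in a_{n,j}(x)\}\in\Sigma.
$$
The assertion follows.
\end{proof}

\begin{lem}\label{lem:twist}
Let $\tau_\xi$ $(\xi<\omega_1)$ be homeomorphisms of $M$ such that each element of $\algc$ is fixed by all but countably many of them. Let $\Phi:X\to C(M)$ be coded.
\begin{enumerate}
\item[(i)] If $\zeta:X\to\omega_1$ is discretely measurable, then $x\mapsto\Phi(x)\circ\tau_{\zeta(x)}$ is coded.
\item[(ii)] There are discretely measurable maps $\zeta_n:X\to\omega_1$ such that $\Phi(x)\circ\tau_\xi=\Phi(x)$ whenever $\xi\notin\{\zeta_n(x):n\in\N\}$.
\end{enumerate}
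\end{lem}
\begin{proof}
Choose maps $\gamma_l:\algc\to\omega_1$ $(l\in\N)$ such that $\tau_\xi$ fixes $b$ whenever $\xi\notin\{\gamma_l(b):l\in\N\}$.

(i) We have $\bv{h\circ\tau_\xi\in U}=\tau_\xi^{-1}\bv{h\in U}$, and $\tau_\xi^{-1}$ preserves suprema and intersections in~$\algc$. So it suffices to show that $x\mapsto\tau_{\zeta(x)}^{-1}(a(x))$ is discretely measurable whenever $a:X\to\algc$ is. On each of the measurable sets $\{x:\zeta(x)=\gamma_l(a(x))\}$ this map is a function of~$a(x)$. Outside their union it equals~$a(x)$.

(ii) For each open interval $U$ with rational endpoints, represent the map $x\mapsto\bv{\Phi(x)\in U}$ as in \eqref{eq:O}, by maps $a^U_{n,j}$. Let $(\zeta_n)$ list all the maps $\gamma_l\circ a^U_{n,j}$. If $\xi$ is not among their values at~$x$, then $\tau_\xi$ fixes all the sets $\bv{\Phi(x)\in U}$. These sets determine~$\Phi(x)$.
\end{proof}

\subsection{Measurability of the norm of $C(K_S)$}

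We return to the notation of Section~\ref{sec:examples}.

\begin{theo}\label{thm:norm}
For every $S\sub\con$, the supremum norm on $C(K_S)$ is $\Ba(C(K_S),w)$-measurable.
\end{theo}
\begin{proof}
Let $(X,\Sigma):=(C(K_S),\Ba(C(K_S),w))$, and let $M$ be the absolute of~$L$. By Lemma~\ref{lem:cohen}, the results of Subsection~\ref{sub:enum} apply to $M$ and to the lifted homeomorphisms~$\tau_\xi$. The operator $E:X\to C(L)\sub C(M)$ is bounded, so it is measurable for the weak Baire $\sigma$-algebras. Hence it is coded. Let $\zeta_n:X\to\omega_1$ be given by Lemma~\ref{lem:twist}(ii) for $\Phi=E$.

Let $f\in X$ and $\xi\notin\{\zeta_n(f):n\in\N\}$. By \eqref{eq:Q} and \eqref{eq:intertwine}, $ER^i_\xi f=Q^i_\xi Ef=Ef$ for $i=0,1$. Since $E$ is one-to-one, $R^i_\xi f=f$. So such $\xi$ can be omitted from the commuting product \eqref{eq:product} when it is applied to~$f$. Lemma~\ref{lem:formula} and \eqref{eq:intertwine} now give
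\begin{equation}\label{eq:countable}
\|f\|=\sup\bigl\|Q^{i_1}_{\zeta_{n_1}(f)}\cdots Q^{i_m}_{\zeta_{n_m}(f)}Ef\bigr\|,
\end{equation}
where the supremum is over all $m\ge0$, $n_1,\dots,n_m\in\N$ and $i_1,\dots,i_m\in\{0,1\}$. Note that no term exceeds $\|f\|$, because $E$ and the operators $R^i_\xi$ have norm one.

Each map $f\mapsto y_{\zeta_n(f)}\in C(M)$ is discretely measurable, and therefore coded. By \eqref{eq:Q}, Lemma~\ref{lem:twist}(i) and Lemma~\ref{lem:coded}(ii), if $\Phi:X\to C(L)$ is coded then so is $f\mapsto Q^i_{\zeta_n(f)}\Phi(f)$. By induction on~$m$, each of the countably many terms in \eqref{eq:countable} is the norm of a coded map. Lemma~\ref{lem:coded}(iii) completes the proof.
\end{proof}

Together with Corollary~\ref{cor:many}, this shows that $K_S$ satisfies condition (c) of the Introduction and fails condition~(b), for every nonempty~$S$.

\subsection{Measurability on the space of Avil\'es, Plebanek and Rodr\'iguez}

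In this subsection $K$ denotes the compact space constructed in \cite[Section~2]{APR}. As shown there, it can be described as follows. Let $(\algb,\lambda)$ be the measure algebra of~$2^\kappa$, where $\omega_1\le\kappa\le\con$, and let $\Lambda:=\algb\sm\{\mathbf 0\}$, so that $|\Lambda|=\con$. Then $K$ is the closed subset of $2^\Lambda$ consisting of all sets $x\sub\Lambda$ with the finite intersection property.

It was proved in \cite{APR} that the norm of $C(K)$ is relatively measurable on a certain dense set, and on the space of simple functions if $\con$ is a Kunen cardinal. The following observation lets us dispense with that hypothesis.

\begin{lem}\label{lem:maharam}
Let $(\mathfrak D,\mu)$ be a probability algebra of Maharam type at most~$\con$, and let $a_1,\dots,a_m:X\to\mathfrak D$ be discretely measurable. Then the function $x\mapsto\mu(a_1(x)\cap\dots\cap a_m(x))$ is measurable.
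\end{lem}
\begin{proof}
By Maharam's theorem, $(\mathfrak D,\mu)$ embeds into the measure algebra of~$2^\con$ (see \cite[\S332]{Fre}). For each element of the latter choose a sequence of clopen sets converging to it in measure. Passing to the limit, we may assume that the $a_j$ take clopen values. Describe each clopen set by a finite list of coordinates and a truth table. There are countably many truth tables. The measure of an intersection is determined by the truth tables and by the equalities among the listed coordinates. Each such equality holds on a measurable set of points~$x$.
\end{proof}

\begin{theo}\label{thm:APR}
The supremum norm on $C(K)$ is $\Ba(C(K),w)$-measurable. The map $f\mapsto f^2$ is measurable from $(C(K),\Ba(C(K),w))$ to itself.
\end{theo}
\begin{proof}
{\sc Step 1.} Define an operator $E_0:C(K)\to C(2^\Lambda)\sub C(M)$ by
$$
(E_0f)(T):=\int_{\ult(\algb)}f(T\cap z)\,d\lambda(z)\qquad(T\sub\Lambda).
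$$
This is $\mu_T(f)$ in the notation of~\cite{APR}. For every finite $s\in K$ we have
\begin{equation}\label{eq:inversion}
f(s)=\sum_{r\sub s}\frac1{\lambda(\bigcap r)}\sum_{T\sub r}(-1)^{|r\sm T|}(E_0f)(T),
\end{equation}
where $\bigcap\emptyset=\mathbf 1$. Indeed, let $r_0\in K$ be finite and let $f$ be the characteristic function of $\{x\in K:r_0\sub x\}$. Then $(E_0f)(T)$ equals $\lambda(\bigcap r_0)$ if $r_0\sub T$, and $0$ otherwise. So the inner sum is $\lambda(\bigcap r_0)$ for $r=r_0$ and vanishes for all other~$r$. This proves \eqref{eq:inversion} for these functions, and they span a dense subspace of~$C(K)$.

Put $b_n(f):=\rho_n(E_0f)$, with $\rho_n$ as in Lemma~\ref{lem:support}. These maps are discretely measurable. Write $\Lambda_m(f):=\{b_1(f),\dots,b_m(f)\}$ and $\Lambda(f):=\bigcup_m\Lambda_m(f)$. The continuous function $E_0f$ depends only on the coordinates in~$\Lambda(f)$. Hence the inner sum in \eqref{eq:inversion} vanishes unless $r\sub\Lambda(f)$. Since the finite sets are dense in~$K$, we get $f(x)=f(x\cap\Lambda(f))$ for all $x\in K$. Thus the functions
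$$
f_m(x):=f(x\cap\Lambda_m(f))
$$
converge pointwise to $f$ and satisfy $\|f_m\|\le\|f\|$. It follows that $\|f\|=\sup_m\|f_m\|$, and that $\mu(f^2)=\lim_m\mu(f_m^2)$ for every $\mu\in P(K)$. It remains to prove that $\|f_m\|$ and $\mu(f_m^2)$ are measurable functions of~$f$.

\smallskip
{\sc Step 2.} Fix $m$ and $\mu$. Split $C(K)$ into finitely many measurable pieces according to the equalities among $b_1(f),\dots,b_m(f)$, and work on one piece. There is then a fixed set $I\sub\{1,\dots,m\}$ such that the subsets of $\Lambda_m(f)$ are listed without repetition as
$$
s_J(f):=\{b_j(f):j\in J\},\qquad J\sub I.
$$
By Lemma~\ref{lem:maharam}, the numbers
$$
\lambda\Bigl(\bigcap s_J(f)\Bigr)\qquad\text{and}\qquad\mu\bigl(\{x\in K:x\cap\Lambda_m(f)=s_J(f)\}\bigr)
$$
depend measurably on $f$. The first one is positive exactly when $s_J(f)\in K$.

Enumerate the set $D$ of Subsection~\ref{sub:enum}. Let $g_n(f)$ be its first member which agrees on $\Lambda_n(f)$ with the characteristic function of $s_J(f)$. Then $g_n$ is measurable, and hence so is
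$$
f\mapsto(E_0f)(s_J(f))=\lim_n\,(E_0f)\bigl(g_n(f)|_\Lambda\bigr).
$$
By \eqref{eq:inversion}, the function $f\mapsto f(s_J(f))$ is measurable on the set where $s_J(f)\in K$. Finally, $\|f_m\|$ is the maximum of the numbers $|f(s_J(f))|$ with $s_J(f)\in K$. Likewise $\mu(f_m^2)$ is the sum of their squares, weighted by the $\mu$-measures above.
\end{proof}

\begin{remark}\label{rem:absolute}
The absolute $\widetilde K$ of this space $K$ fails even condition~(d). For $b\in\algb$, let $U_b$ be the open set of all $x\in K$ which contain some $c\sub b$. It is nonempty if $b\ne\mathbf 0$. If $b_1,\dots,b_n$ is a partition of~$\mathbf 1$, then the sets $U_{b_j}$ are pairwise disjoint. Their union is dense: a finite $s\in K$ can be enlarged by any nonzero $c\sub b_j\cap\bigcap s$, and for some $j$ there are infinitely many such~$c$. Hence $b\mapsto{\rm int}\,\overline{U_b}$ embeds $\algb$ into $\RO(K)$. So $C(\widetilde K)$ contains $L^\infty(\lambda)$, whose dual is not $w^*$-separable \cite[Theorem~3.1]{Ros}.
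\end{remark}

Problem~(B) of \cite{APR} asks whether a norm must be weak Baire measurable once it is relatively measurable on a dense linear subspace. This is not so, and therefore Theorem~\ref{thm:APR} is not a formal consequence of the results of~\cite{APR}.

\begin{prop}\label{prop:B}
The space $X=c_0(\con)$ has a dense linear subspace on which its norm is relatively $\Ba(X,w)$-measurable, although the norm is not $\Ba(X,w)$-measurable on~$X$.
\end{prop}
\begin{proof}
Index the unit vectors of $X$ by $2^{<\omega}\cup2^\omega$. Let $X_0$ be the linear span of the vectors $e_\sigma$ $(\sigma\in2^{<\omega})$ and $e_\gamma+\sum_n2^{-n}e_{\gamma|n}$ $(\gamma\in2^\omega)$. It is dense in~$X$. For $x\in X_0$ we have
$$
\max_{\gamma\in2^\omega}|x(\gamma)|=\lim_{n\to\infty}2^n\max_{\sigma\in2^n}|x(\sigma)|.
$$
So on $X_0$ the norm is a Borel function of the countably many coordinates $x(\sigma)$. On the other hand, every $\Ba(X,w)$-measurable function on $X$ depends on countably many coordinates, and the norm does not.
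\end{proof}

\subsection{Some open problems}

\begin{enumerate}
\item[(1)] Is there a chain condition, in the spirit of \cite{MN}, which characterizes the complete Boolean algebras $\alg$ such that $C(\ult(\alg))^*$ is $w^*$-separable?

\item[(2)] Is there an injective Banach space with $w^*$-separable dual which contains an isomorphic copy of every such space?

\item[(3)] Let $X$ be an injective Banach space which does not embed into~$\ell_\infty$. Does $X$ have an injective subspace with $w^*$-separable dual which does not embed into $\ell_\infty$ either?
\end{enumerate}

\end{document}
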